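\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}

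\begin{document}
\title[Explicit decompositions for modular forms]{Explicit decompositions for
(topological) modular forms with level structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meier's decomposition theorem for the vector bundles
that level structures define on the moduli stack of elliptic curves. The
decomposition is written down in Weierstra{\ss} coordinates and verified by
Nakayama's lemma and a comparison of Hilbert series. The same map works over a
field, $l$-locally and after $l$-completion, and it yields the splittings of
$Tmf_1(n)$ and $TMF_1(n)$.
\end{abstract}
\maketitle

\section{Introduction}
The ring $M_R(\Gamma_1(n))$ of modular forms for $\Gamma_1(n)$ becomes
increasingly complicated as $n$ grows. As a module over the modular forms of
level one, however, it is often built from shifts of a single small piece. This
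was discovered by Meier \cite{Mei16}, who deduced it from a theorem about vector
bundles. Our purpose is to give a shorter and more elementary proof of that
theorem.

Let $R$ be a field of characteristic $l\geq 0$, or the ring $\Z_{(l)}$ for a
prime $l$. For $n$ invertible in $R$, let
$f_n\colon \MMb_1(n)_R\to\MMb_{ell,R}$ be the map of compactified moduli stacks
that forgets the point of order $n$, and put $\EE_n=(f_n)_*\OO$. In particular,
$\EE_1=\OO$. We write $\omega$ for the Hodge line bundle and set
\[
q=3 \text{ if } l=2,\qquad q=2 \text{ if } l=3,\qquad q=1 \text{ otherwise.}
\]

\begin{thm}[{\cite[Theorem 1.1]{Mei16}}]\label{thm:main}
Let $n\geq 2$ be invertible in $R$.
\begin{enumerate}
\item Assume that $R$ is a field or that $H^1(\MMb_1(n)_R;\omega)$ is
$l$-torsionfree. Then $\EE_n$ is a direct sum of bundles
$\EE_q\tensor\omega^{m}$ with $m\in\Z$.
\item If $R=\Z_{(l)}$, such a decomposition always exists on the $l$-completion
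of the uncompactified stack $\MM_{ell,R}$.
\item If $l=0$, then $\EE_n$ is a direct sum of bundles
$\EE_2\tensor\omega^{m}$ for $n\geq 4$, and also a direct sum of bundles
$\EE_3\tensor\omega^{m}$ for $n\geq 5$.
\end{enumerate}
\end{thm}

We also recover the multiplicities of the summands and the consequence for
topological modular forms.

\begin{thm}[{\cite[Theorem 1.2]{Mei16}}]\label{thm:inttop}
Let $l$ be a prime not dividing $n\geq 2$. If $H^1(\MMb_1(n)_{(l)};\omega)$ is
$l$-torsionfree, then the $Tmf_{(l)}$-module $Tmf_1(n)_{(l)}$ is a sum of even
suspensions of $Tmf_1(q)_{(l)}$. After $l$-completion, the $TMF$-module
$TMF_1(n)$ is always a sum of even suspensions of $TMF_1(q)$.
\end{thm}

The difficulty lies at the primes $2$ and $3$. Over a field, the proof in
\cite{Mei16} combines the Krull--Schmidt theorem for proper stacks with the
indecomposability of $\EE_q$. It also needs to split $f_n^*\EE_q$ into line
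bundles, and for this it uses Mathew's description of $\EE_q$ by extensions,
cohomology groups of $\MMb_{ell}$, and a lift of the Hasse invariant built from
Eisenstein series. The integral statements then rest on a splitting criterion
for bundles on weighted projective lines and on deformation theory, and part (3)
rests on estimates for dimensions of spaces of modular forms. The later version
\cite{Mei22}, on which \cite{Mei18} builds, also proceeds through the
Krull--Schmidt theorem. We are not aware of another proof.

We use none of these tools. The coordinate changes $x=x'+r$, $y=y'+sx'+t$ act on
Weierstra{\ss} equations. Once the curve over $\MMb_1(n)$ has a global equation,
$\EE_n$ is the sheaf associated with the polynomial ring $B[r,s,t]$ over the
ring $B$ of modular forms. Suppose for instance that $R=\F_3$. Choose forms
$e_i$ that give a basis of $B/(b_2,b_4)$. Then the elements
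\[
e_i,\quad e_i\,r,\quad e_i\,r^2
\]
are a basis of $B[r,s,t]$ over the ring of Weierstra{\ss} coefficients: they
generate by Nakayama's lemma, and the Hilbert series leave no room for
relations. For each $i$ their span is stable under coordinate changes, and this
is the decomposition. At the prime $2$ one replaces $1,r,r^2$ by eight
polynomials. To pass from $\F_l$ to $\Z_{(l)}$ one just lifts the $e_i$.

Several ingredients come from earlier work. Mathew \cite[Sections 3--4]{Mat16}
applies Nakayama's lemma at the cuspidal cubic to study $\EE_2$ and $\EE_3$. The
algebra $\F_2[s,t]/(s^4,t^2)$ appears there, and our eight polynomials are
modelled on his description of $\EE_3$ by a bundle of rank $3$ tensored with its
dual. Meier and Ozornova \cite{MO20} describe modular curves by comodules over
the Weierstra{\ss} Hopf algebroid and find explicit bases in level $7$ at the
prime $3$. They also prove that the Tate normal form has holomorphic
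coefficients \cite[Theorem 1.1]{MO20}, which we reprove by an integrality
argument of Nagell--Lutz type. Slopes of lines through torsion points are used
as modular forms by Khuri-Makdisi \cite{KM12}. Finally, Proposition
\ref{prop:key} is in the spirit of the freeness theorem of Milnor and Moore
\cite{MM65}. Our contribution is the observation that one explicit basis
decomposes $\EE_n$ in all levels.

Section \ref{sec:algebra} contains the algebraic core of the argument, and
Section \ref{sec:background} the facts about modular curves. Parts (1) and (2)
of Theorem \ref{thm:main} are proved in Section \ref{sec:existence}, and part
(3) in Section \ref{sec:computing}. Section \ref{sec:tmf} passes to topology.

\subsection*{Conventions}
We write $K$ for the residue field of $R$. Quotients by group schemes are stack
quotients, and pullbacks of $\omega$ are again called $\omega$. The Hilbert
series of a graded $K$-vector space $N$ is $\Hilb(N)=\sum_k \dim(N_k)\,T^k$. By
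\emph{Nakayama's lemma} we mean the graded version: if $S$ is a polynomial ring
over $K$ on generators of positive degree and $N$ is a graded $S$-module that is
bounded below, then homogeneous elements spanning $N/S_{>0}N$ generate $N$.

\section{Modules over the ring of Weierstra{\ss} coefficients}\label{sec:algebra}
Let $A=R[a_1,a_2,a_3,a_4,a_6]$, with $|a_i|=i$, be the coefficient ring of the
equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\]
The substitutions $x=x'+r$, $y=y'+sx'+t$ form a group scheme
$G=\Spec R[r,s,t]$, graded by $|s|=1$, $|r|=2$, $|t|=3$, with multiplication
\begin{equation}\label{eq:group}
(r,s,t)\cdot(r_0,s_0,t_0)=(r+r_0,\; s+s_0,\; t+t_0+sr_0).
\end{equation}
It acts on $\Spec A$ from the right. The action is given by the graded ring map
$A\to A[r,s,t]$, $f\mapsto f'$, with
\begin{align*}
a_1'&=a_1+2s,\\
a_2'&=a_2-sa_1+3r-s^2,\\
a_3'&=a_3+ra_1+2t,\\
a_4'&=a_4-sa_3+2ra_2-(t+rs)a_1+3r^2-2st,\\
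a_6'&=a_6+ra_4+r^2a_2+r^3-ta_3-t^2-rta_1 .
\end{align*}
These formulas, and the elements $b_i$, $c_4$, $c_6$, $\Delta$ of $A$, are those
of \cite[III.1]{Sil09}.

\begin{defi}\label{def:V}
Put $z=t-rs$. We define $u,v\in A$ and a graded $R$-submodule
$V\subset R[r,s,t]$ by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l}
 & (u,v) & V \text{ is spanned by}\\ \hline
l=2 & (a_1,a_3) & 1,\ s,\ r,\ rs,\ t,\ sz,\ rt,\ tz\\
l=3 & (b_2,b_4) & 1,\ r,\ r^2\\
l\neq 2,3 & (c_4,c_6) & 1
\end{array}
\]
\end{defi}

\begin{lemma}\label{lem:V}
The module $V$ is stable under right translation by $G$. If $R=K$, then
moreover:
\begin{enumerate}
\item We have $c_4,\Delta\in(u,v)$, and $(u',v')=(u,v)$ as ideals of $A[r,s,t]$.
\item The polynomials in the table map to a basis of
\[
C=K[r,s,t]/(2s,\ 3r-s^2,\ 2t,\ 3r^2-2st,\ r^3-t^2).
\]
\item We have $(1-T^{|u|})(1-T^{|v|})\Hilb(V)=(1-T^4)(1-T^6)$.
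\end{enumerate}
\end{lemma}
\begin{proof}
Stability is clear for $l\neq 2$. By \eqref{eq:group}, right translation sends
$t$ to $t+r_0s+t_0$ and $z$ to $z-s_0r+(t_0-r_0s_0)$. So the spans of
$\{1,s,t\}$ and of $\{1,r,z\}$ are stable. For $l=2$, the products of their
elements span $V$.

(1) For $l\neq 2,3$, use that $c_4$ and $c_6$ are invariant and that
$1728\Delta=c_4^3-c_6^2$. For $l=2,3$ we have $u'=u$ and $v'=v+ru$. Furthermore,
\[
c_4=b_2^2-24b_4,\qquad \Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6 .
\]
This settles $l=3$. It also settles $l=2$, where
$(b_2,b_4,b_6)=(a_1^2,a_1a_3,a_3^2)$.

(2) For $l\neq 2,3$ we have $C=K$, and for $l=3$ we have $C=K[r]/(r^3)$. For
$l=2$ we have $r=s^2$ in $C=K[s,t]/(s^4,t^2)$, and the eight polynomials become
$1,s,s^2,s^3,t,st,s^2t,s^3t$.

(3) The three Hilbert series are $(1+T+T^2+T^3)(1+T^3)$, $1+T^2+T^4$ and $1$.
\end{proof}

By (2), the polynomials in the table are linearly independent over $K$. So they
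are a basis of $V$ also for $R=\Z_{(l)}$, and $V$ is compatible with reduction
modulo $l$.

\begin{prop}\label{prop:key}
Let $R=K$. Let $B$ be a graded $A$-module that is bounded below, is
finite-dimensional in each degree, and satisfies
\[
\Hilb(B/(u,v))=(1-T^{|u|})(1-T^{|v|})\Hilb(B).
\]
Choose homogeneous elements $e_i\in B$ that map to a basis of $B/(u,v)$. Then
the map
\[
\bigoplus_i A\tensor_K V\longrightarrow B[r,s,t],
\]
given on the $i$-th summand by $f\tensor p\mapsto f'p\,e_i$, is bijective.
\end{prop}
\begin{proof}
Regard $D=A[r,s,t]/(a_1',\dots,a_6')$ as a module over the subring
$A\subset A[r,s,t]$. Then $D/(a_1,\dots,a_6)=C$. By Lemma \ref{lem:V}(2) and
Nakayama's lemma, $V$ generates $D$. By Lemma \ref{lem:V}(1), the elements $u$
and $v$ annihilate $D$. Hence
\[
B[r,s,t]/(a_1',\dots,a_6')\;=\;B\tensor_A D\;=\;B/(u,v)\tensor_A D
\]
is spanned over $K$ by the elements $p\,e_i$ with $p\in V$. Now let $A$ act on
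$B[r,s,t]$ through $f\mapsto f'$. A second application of Nakayama's lemma shows
that our map is surjective.

After shifting the $i$-th summand by $|e_i|$, the map preserves degrees. By
Lemma \ref{lem:V}(3) and the hypothesis, its source has Hilbert series
\begin{align*}
\Hilb(A)\Hilb(V)\Hilb(B/(u,v))&=\Hilb(A)(1-T^4)(1-T^6)\Hilb(B)\\
&=\frac{\Hilb(B)}{(1-T)(1-T^2)(1-T^3)} .
\end{align*}
This is the Hilbert series of the target, so the map is bijective.
\end{proof}

\section{Background on modular curves}\label{sec:background}
\subsection{Basics}
We take the following classical facts for granted. In the first, the base ring
can be arbitrary.
\begin{enumerate}
\item[(M1)] Let $U\subset\Spec A$ be the open subscheme where $c_4$ or $\Delta$
is invertible. Then $\MMb_{ell}=U/(G\rtimes\Gm)$, with $\Gm$ acting through the
grading. This stack is smooth and proper of relative dimension $1$, and $\omega$
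has positive degree on its fibers. See \cite{Del75} and
\cite[III.2, VI.4]{DR73}.
\item[(M2)] The stack $\MMb_1(n)$ is smooth and proper over $\Z[\frac1n]$ with
geometrically connected fibers, and $\MM_1(n)$ is dense in it. The map $f_n$ is
finite and flat. Its degree $d_n$ is the number of elements of order $n$ in
$(\Z/n)^2$. See \cite[IV.3--5]{DR73}.
\item[(M3)] For $n\geq 5$, the stack $\MMb_1(n)$ is a scheme, on which there is
the Kodaira--Spencer isomorphism $\omega^2\cong\Omega^1(\mathrm{cusps})$. See
\cite[VI.4.5]{DR73} and \cite[Section 2]{Gro90}.
\end{enumerate}
By (M1), a graded $G$-equivariant $A$-module has an \emph{associated sheaf} on
$\MMb_{ell,R}$, obtained by restricting to $U$ and descending.

\begin{defi}
A \emph{Weierstra{\ss} cover} is a finite flat map $g\colon\XX\to\MMb_{ell,R}$,
with $\XX$ smooth over $R$, together with a lift $\XX\to U/\Gm$. We put
$B(\XX)=\bigoplus_{k\in\Z}H^0(\XX;\omega^k)$.
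\end{defi}

The lift amounts to a local choice of Weierstra{\ss} coordinates that is well
defined up to the rescalings $(x,y)\mapsto(c^2x,c^3y)$. The coefficients of the
equation are then sections $a_i\in H^0(\XX;\omega^i)$, so $B(\XX)$ is a graded
$A$-algebra.

\begin{lemma}\label{lem:dictionary}
For a Weierstra{\ss} cover, $g_*\OO_\XX$ is the sheaf associated with
$B(\XX)[r,s,t]$, where $A$ acts through $f\mapsto f'$ and $G$ acts by right
translation on $r,s,t$.
\end{lemma}
\begin{proof}
Let $\widetilde\XX\to\XX$ be the $\Gm$-torsor of trivializations of $\omega$.
Its ring of functions is $B(\XX)$. A point of $\XX\times_{\MMb_{ell,R}}U$ is a
point of $\XX$ together with Weierstra{\ss} coordinates on its curve. These
arise from the given coordinates by a choice of scale, followed by a unique
element of $G$. Thus
\begin{equation}\label{eq:product}
\XX\times_{\MMb_{ell,R}}U\;\cong\;\widetilde\XX\times G .
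\end{equation}
Here the projection to $U$ is given by the $a_i'$, and $G$ acts by right
translation. As $g$ is affine, the pullback of $g_*\OO_\XX$ to $U$ therefore has
global sections $B(\XX)[r,s,t]$. A quasi-coherent sheaf on the quasi-affine
scheme $U$ is the restriction of the sheaf on $\Spec A$ defined by its global
sections.
\end{proof}

If $R=K$, then $B(\XX)$ is finite-dimensional in each degree because $\XX$ is
proper. It vanishes in negative degrees because $\omega$ has positive degree on
each component.

\begin{lemma}\label{lem:koszul}
Let $R=K$ and $B=B(\XX)$. If $h_1\in B_\alpha$ and $h_2\in B_\beta$ have no
common zero on $\XX$, then
$\Hilb(B/(h_1,h_2))=(1-T^\alpha)(1-T^\beta)\Hilb(B)$.
\end{lemma}
\begin{proof}
The Koszul complex
$0\to\omega^{k-\alpha-\beta}\to\omega^{k-\alpha}\oplus\omega^{k-\beta}
\to\omega^k\to0$ is exact. Since $H^0$ is left exact, we obtain exact sequences
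\[
0\to B_{k-\alpha-\beta}\to B_{k-\alpha}\oplus B_{k-\beta}\to B_k\to
(B/(h_1,h_2))_k\to0 .\qedhere
\]
\end{proof}

\subsection{The Tate normal form}
The next proposition shows that $f_n$ is a Weierstra{\ss} cover for $n\geq2$, so
that $B(\MMb_1(n)_R)=M_R(\Gamma_1(n))$ is an $A$-algebra.

\begin{prop}\label{prop:tate}
Over $\Z[\frac1n]$, the map $f_n$ lifts to $U/\Gm$ by an equation of the form
\[
y^2=x^3+a_2x^2+a_4x\quad(n=2),\qquad\quad
y^2+a_1xy+a_3y=x^3+a_2x^2\quad(n\geq3).
\]
The following pairs have no common zero on $\MMb_1(n)$:
\[
(a_2,a_4)\text{ for }n=2,\qquad (a_1,a_2)\text{ for }n\geq4,\qquad
(a_1,a_3)\text{ for }n=3\text{ and }n\geq5 .
\]
\end{prop}
\begin{proof}
Take a connected \'etale chart $\Spec S\to\MMb_1(n)$ on which the curve
classified by $f_n$ has some Weierstra{\ss} equation. Then $S$ is a normal
domain containing $\frac1n$. Over its fraction field we have an elliptic curve
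with a point $P$ of order $n$.

Every nonzero multiple $Q$ of $P$ has coordinates in $S$. Indeed, $x(Q)$ is a
root of the squared division polynomial $\psi_n^2\in S[x]$, whose leading
coefficient is $n^2$ \cite[Exercise 3.7]{Sil09}, and the Weierstra{\ss} equation
is monic in $y$. Next, suppose that $Q_1$, $Q_2$ and $Q_1+Q_2$ are nonzero
multiples of $P$. Let $\lambda$ be the slope of the line through $Q_1$ and
$Q_2$, meaning the tangent if they coincide. The addition law
\cite[III.2.3]{Sil09} says that
\[
\lambda^2+a_1\lambda-a_2=x(Q_1)+x(Q_2)+x(Q_1+Q_2).
\]
So all these slopes lie in $S$ as well.

Now change coordinates with $(r,t)=(x(P),y(P))$. For $n\geq3$ let $s$ be the
slope of the tangent at $P$, and for $n=2$ let $s=-a_1/2$. This is the unique
element of $G(S)$ that moves $P$ to the origin and makes its tangent horizontal,
respectively makes $a_1$ vanish. The new equation has the required form; for
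$n=2$ we use that the tangent at $P$ is vertical. The conditions just imposed
are invariant under rescaling, so the local lifts glue.

For $n\geq3$ we now have $-P=(0,-a_3)$ and $-2P=(-a_2,0)$. If $3P\neq0$, the
line through these points has slope $-a_3/a_2$, whence $a_3\in a_2S$. If
$4P\neq0$, the tangent at $-2P$ has slope $a_2^2/(a_3-a_1a_2)$, whence
$a_2^2\in(a_1,a_3)S$. Thus at a common zero of one of the listed pairs all $a_i$
would vanish. This is impossible, as the origin does not lie in $U$.
\end{proof}

\section{The construction of the decompositions}\label{sec:existence}
Let $\VV$ be the vector bundle on $\MMb_{ell,R}$ associated with
$A\tensor_R V$, where $G$ acts diagonally. Let $g\colon\XX\to\MMb_{ell,R}$ be a
Weierstra{\ss} cover. The map
\[
A\tensor_R V\to B(\XX)[r,s,t],\qquad f\tensor p\mapsto f'p,
\]
is graded and $A$-linear. It is $G$-equivariant because $f\mapsto f'$ and the
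inclusion of $V$ are. By Lemma \ref{lem:dictionary} it defines a map
$\iota\colon\VV\to g_*\OO_\XX$. Multiplying $\iota$ by forms $e_i$ of weights
$w_i$ on $\XX$, we obtain
\begin{equation}\label{eq:Phi}
\Phi=(e_i\,\iota)_i\colon\ \bigoplus_i\VV\tensor\omega^{-w_i}
\longrightarrow g_*\OO_\XX .
\end{equation}
For $R=\Z_{(l)}$, this construction commutes with reduction modulo $l$.

\subsection{Over a field}
In this subsection $R=K$.

\begin{thm}\label{thm:field}
If the $e_i$ map to a basis of $B(\XX)/(u,v)$, then $\Phi$ is an isomorphism.
\end{thm}
\begin{proof}
Since $c_4,\Delta\in(u,v)$, the forms $u$ and $v$ have no common zero on $\XX$.
By Lemma \ref{lem:koszul}, Proposition \ref{prop:key} applies to $B(\XX)$. The
pullback of $\Phi$ to $U$ is induced by the bijection of that proposition.
\end{proof}

Comparing ranks, we find that there are finitely many $e_i$. We also recover the
well-known rings of modular forms of small level.

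\begin{cor}\label{cor:small}
Let $n\geq2$ and $B=M_K(\Gamma_1(n))$. If forms $h_1,h_2$ of weights
$\alpha,\beta>0$ have no common zero, then
$\dim B/(h_1,h_2)=\alpha\beta d_n/24$. For $n=2,3,4$, the ring $B$ is the
polynomial ring $K[a_2,a_4]$, $K[a_1,a_3]$, $K[a_1,a_2]$, respectively.
\end{cor}
\begin{proof}
As $\VV$ has rank $24/(|u||v|)$, Theorem \ref{thm:field} gives the formula for
the pair $(u,v)$. By Lemma \ref{lem:koszul}, the formula for any pair is
equivalent to $\lim_{T\to1^-}(1-T)^2\Hilb(B)=d_n/24$, so it holds for all pairs.

For $n=2,3,4$ we have $d_n=3,8,12$. The quotient by the pair from Proposition
\ref{prop:tate} is therefore one-dimensional, spanned by $1$. The pair generates
the $K$-algebra $B$ by Nakayama's lemma, and Lemma \ref{lem:koszul} shows that
there are no relations.
\end{proof}

For $l=2,3$, the bundles $\VV$ and $\EE_q$ have the same rank. So in level $q$
there is just one $e_i$, which we can take to be $1$, and
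\begin{equation}\label{eq:VEq}
\iota\colon\VV\xrightarrow{\ \cong\ }\EE_q .
\end{equation}
For $l\neq2,3$ we have $\VV=\OO=\EE_q$ by definition. Thus Theorem
\ref{thm:field} proves Theorem \ref{thm:main}(1) over a field.

\subsection{Over the $l$-local integers}
Now let $R=\Z_{(l)}$ and $\XX=\MMb_1(n)_R$. We need the standard lifting
property of modular forms; compare \cite[Theorem 1.7.1]{Kat73}.

\begin{lemma}\label{lem:lift}
The reduction map $H^0(\XX;\omega^k)\to H^0(\XX_K;\omega^k)$ is surjective for
$k\neq1$. It is surjective for $k=1$ if $H^1(\XX;\omega)$ is $l$-torsionfree.
\end{lemma}
\begin{proof}
For $n\leq4$ this follows from Corollary \ref{cor:small}, as the $a_i$ are
defined over $R$. For $k\leq0$ the only forms are constants. In the remaining
cases, use the exact sequence
\[
H^0(\XX;\omega^k)\to H^0(\XX_K;\omega^k)\to H^1(\XX;\omega^k)
\xrightarrow{\,l\,}H^1(\XX;\omega^k)\to H^1(\XX_K;\omega^k).
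\]
It settles $k=1$. For $k\geq2$ we have $\deg\omega^k>\deg\Omega^1$ by (M3), so
the last term vanishes by Serre duality. Then the finitely generated $R$-module
$H^1(\XX;\omega^k)$ is $l$-divisible, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
A map of vector bundles on $\MMb_{ell,R}$ is an isomorphism if it is one modulo
$l$. Indeed, the zero locus of its determinant is proper over $\Z_{(l)}$ and has
empty special fiber, so it is empty. In particular, \eqref{eq:VEq} holds
over $R$.

Choose forms $\bar e_i$ over $K$ as in Theorem \ref{thm:field}. Under the
hypothesis of (1), they lift to forms $e_i$ over $R$ by Lemma \ref{lem:lift}.
The resulting map $\Phi$ is an isomorphism modulo $l$, and hence an isomorphism.

Without this hypothesis we can still lift $\Delta\bar e_i$, whose weight is at
least $12$. Dividing by $\Delta$ gives a lift $e_i$ of $\bar e_i$ on
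$\MM_1(n)_R$. Now \eqref{eq:Phi} defines a map $\Phi$ on $\MM_{ell,R}$. Its
determinant is invertible modulo $l$, and so modulo all powers of $l$. This
proves (2).
\end{proof}

\begin{remark}
Parts (1) and (2) also hold for the other level structures considered in
\cite{Mei16}. Let $\XX$ be $\MMb(n)_R$ or $\MMb_0(n)_R$. In the second case
assume that $l\neq2$, and that $3\nmid\phi(n)$ if $l=3$. Both stacks are smooth
over $R$ and finite flat over $\MMb_{ell,R}$ \cite[IV.3]{DR73}. It suffices to
find a lift to $U/\Gm$ and to check Lemma \ref{lem:lift}.

The stack $\MMb(n)$ inherits a lift from $\MMb_1(n)$. On $\MMb_0(n)_R$ we
normalize the coordinates by $a_1=a_2=a_3=0$ if $l\neq3$. If $l=3$, we use
$a_1=a_3=\sum_Qx(Q)=0$, where $Q$ runs over the $\phi(n)$ generators of the
cyclic subgroup. This sum is regular by the integrality argument in Proposition
\ref{prop:tate}.

Forms of weight $0$ are constants or polynomials in the Weil pairing, so they
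lift. For $k\geq2$, choose a multiple $m\geq3$ of $n$ prime to $l$. Then
$H^1(\MMb(m)_K;\omega^k)=0$, again by Kodaira--Spencer
\cite[Section 1.7]{Kat73}. The finite flat map $\MMb(m)_K\to\XX_K$ is tamely
ramified, so its trace is surjective. As $H^2$ vanishes on $\XX_K$ (Lemma
\ref{lem:cd} below), it follows that $H^1(\XX_K;\omega^k)=0$, and we conclude as
in Lemma \ref{lem:lift}.
\end{remark}

\section{Computing the decompositions}\label{sec:computing}
Write $H_n=\sum_jm_jT^j$ for the Hilbert series of $M_K(\Gamma_1(n))$, and let
$k_j$ be the number of indices $i$ with $w_i=j$. So $k_j$ is the multiplicity of
$\EE_q\tensor\omega^{-j}$ in our decomposition of $\EE_n$. Lemma
\ref{lem:koszul} gives
\begin{equation}\label{eq:mult}
\sum_jk_jT^j=(1-T^{|u|})(1-T^{|v|})H_n,
\end{equation}
that is, $k_j=m_j-m_{j-|u|}-m_{j-|v|}+m_{j-|u|-|v|}$. If $R=\Z_{(l)}$ and the
hypothesis of Theorem \ref{thm:main}(1) holds, then the $m_j$ agree with the
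dimensions in characteristic zero by Lemma \ref{lem:lift}.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $l=0$. By part (1) and \eqref{eq:mult}, each $\EE_n$ is a sum of line
bundles $\omega^{-j}$, with multiplicities given by $(1-T^4)(1-T^6)H_n$. Hence
$\EE_n$ is a sum of twists of $\EE_m$ as soon as $H_n/H_m$ is a polynomial with
nonnegative integer coefficients. Put $B=M_K(\Gamma_1(n))$. Lemma
\ref{lem:koszul}, Proposition \ref{prop:tate} and Corollary \ref{cor:small} show
that
\[
H_n/H_2=\Hilb(B/(a_1^2,a_2^2))\quad(n\geq4),\qquad
H_n/H_3=\Hilb(B/(a_1,a_3))\quad(n\geq5),
\]
and that both quotients of $B$ are finite-dimensional.
\end{proof}

\begin{prop}\label{prop:equal}
Let $l=2$ or $3$. On $\MM_{ell,R}$ we have
$\EE_q\tensor\omega^{l+1}\cong\EE_q$. If $n\geq4$, then the weights $w_i$ are
equally distributed among the residue classes modulo $l+1$.
\end{prop}
\begin{proof}
The coefficient $a_{l+1}$ trivializes $\omega^{l+1}$ on $\MM_1(q)$, since the
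curve in Proposition \ref{prop:tate} is singular at the origin wherever
$a_{l+1}$ vanishes. This gives the first claim.

For $n\geq4$, the pair $(a_1,a_2)$ shows that $(1-T)(1-T^2)H_n$ is a polynomial.
By \eqref{eq:mult}, the sum $\sum_iT^{w_i}$ is this polynomial times
$(1-T^3)/(1-T^2)$ if $l=2$, and times $(1-T^4)/(1-T)$ if $l=3$. So it vanishes
at all $(l+1)$-st roots of unity other than $1$, which is the second claim.
\end{proof}

\section{Applications to topological modular forms}\label{sec:tmf}
The passage to topology is the descent argument of \cite[Section 6.1]{Mei16},
which we include for completeness. It needs one more lemma.

\begin{lemma}\label{lem:cd}
Let $g\colon\XX\to\MMb_{ell,R}$ be a Weierstra{\ss} cover. Quasi-coherent
sheaves on $\XX$ and on $g^{-1}(\MM_{ell,R})$ have no cohomology in degrees
$\geq2$.
\end{lemma}
\begin{proof}
By \eqref{eq:product}, $\widetilde\XX=\widetilde\XX\times\{1\}$ is finite over
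$U$. So the open substacks of $\XX$ where $c_4$, $\Delta$ and $c_4\Delta$ are
invertible are $\Gm$-quotients of affine schemes, and they have no higher
quasi-coherent cohomology. Now apply the Mayer--Vietoris sequence.
\end{proof}

Let $\OO^{top}$ be the Goerss--Hopkins--Miller sheaf of $E_\infty$-ring spectra
\cite{TMF}, extended to the log-\'etale site of $\MMb_{ell}$ by Hill and Lawson
\cite{HL16}. For an affine scheme $W$ \'etale over $\MMb_1(n)$, we have
$\pi_{2k}\OO^{top}(W)=\omega^k(W)$, and the odd homotopy groups vanish. The
spectra $Tmf_1(n)$ and $TMF_1(n)$ are the sections over $\MMb_1(n)$ and
$\MM_1(n)$. Taking these sections commutes with localization at $l$
\cite[Theorems 4.14 and 7.2]{MM15}. The following is the precise form of Theorem
\ref{thm:inttop}.

\begin{thm}
Let $l$ be a prime not dividing $n\geq2$, and define $k_j$ by \eqref{eq:mult}
with $K=\F_l$.
\begin{enumerate}
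\item If $H^1(\MMb_1(n)_{(l)};\omega)$ is $l$-torsionfree, there is an
equivalence of $Tmf_{(l)}$-modules
\[
\bigoplus_j\big(\Sigma^{2j}Tmf_1(q)_{(l)}\big)^{\oplus k_j}\simeq
Tmf_1(n)_{(l)} .
\]
\item There is always a map of $TMF_{(l)}$-modules
\[
\bigoplus_j\big(\Sigma^{2j}TMF_1(q)_{(l)}\big)^{\oplus k_j}\to TMF_1(n)_{(l)}
\]
that is an equivalence after $l$-completion. For $n\geq4$ and $l\leq3$, its
source can be replaced by a sum of copies of
$\bigoplus_{j=0}^{l}\Sigma^{2j}TMF_1(q)_{(l)}$. There are $d_n/24$ copies if
$l=2$ and $d_n/12$ copies if $l=3$.
\end{enumerate}
\end{thm}
\begin{proof}
Localize at $l$. Let $\YY$ be $\MMb_{ell}$ in case (1) and $\MM_{ell}$ in case
(2). Consider the sheaf of $\OO^{top}$-modules $\EE_n^{top}=(f_n)_*\OO^{top}$ on
the \'etale site of $\YY$. As $f_n$ is affine, its homotopy sheaves are
$\EE_n\tensor\omega^k$ in degree $2k$ and zero in odd degrees. In particular, it
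is locally free of finite rank. The same holds for
$\FF=\bigoplus_i\Sigma^{2w_i}\EE_q^{top}$, and Section \ref{sec:existence}
provides a map $\Phi\colon\pi_0\FF\to\pi_0\EE_n^{top}$ on $\YY$.

The descent spectral sequence for the sheaf of module maps reads
\[
H^p\big(\YY;(\pi_0\FF)^\vee\tensor\EE_n\tensor\omega^k\big)\Rightarrow
\pi_{2k-p}\Hom_{\OO^{top}}(\FF,\EE_n^{top}).
\]
By the projection formula and Lemma \ref{lem:cd}, it is concentrated in
$p\leq1$. So $\Phi$ is induced by a map $\FF\to\EE_n^{top}$, which is
$\Phi\tensor\omega^k$ on $\pi_{2k}$. In case (1) this map is an equivalence, and
we take global sections. In case (2) it is an equivalence modulo $l$, because
the homotopy sheaves are $l$-torsionfree and $\Phi$ is an isomorphism modulo
$l$. The map on global sections is then an equivalence modulo $l$, and hence
after $l$-completion.

For the last assertion, first reduce the $w_i$ modulo $l+1$ by Proposition
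\ref{prop:equal}. Their total number is $d_n/8$ for $l=2$ and $d_n/3$ for $l=3$.
\end{proof}

\begin{thebibliography}{DFHH14}

\bibitem[Del75]{Del75}
P.~Deligne, \emph{Courbes elliptiques: formulaire (d'apr\`es J.~Tate)}, Modular
functions of one variable IV, Lecture Notes in Math. 476, Springer, 1975,
53--73.

\bibitem[DR73]{DR73}
P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes
elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349,
Springer, 1973, 143--316.

\bibitem[DFHH14]{TMF}
C.~Douglas, J.~Francis, A.~Henriques and M.~Hill (eds.), \emph{Topological
modular forms}, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem[Gro90]{Gro90}
B.~Gross, \emph{A tameness criterion for Galois representations associated to
modular forms (mod $p$)}, Duke Math. J. 61 (1990), 445--517.

\bibitem[HL16]{HL16}
M.~Hill and T.~Lawson, \emph{Topological modular forms with level structure},
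Invent. Math. 203 (2016), 359--416.

\bibitem[Kat73]{Kat73}
N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms},
Modular functions of one variable III, Lecture Notes in Math. 350, Springer,
1973, 69--190.

\bibitem[KM12]{KM12}
K.~Khuri-Makdisi, \emph{Moduli interpretation of Eisenstein series}, Int. J.
Number Theory 8 (2012), 715--748; arXiv:0903.1439.

\bibitem[Mat16]{Mat16}
A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016), no.~2,
1--29; arXiv:1305.6100.

\bibitem[MM15]{MM15}
A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J.
Topol. 8 (2015), 476--528.

\bibitem[Mei16]{Mei16}
L.~Meier, \emph{(Topological) modular forms with level structures:
decompositions and duality}, arXiv:1609.09264.

\bibitem[Mei18]{Mei18}
L.~Meier, \emph{Topological modular forms with level structure: decompositions
and duality}, arXiv:1806.06709.

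\bibitem[Mei22]{Mei22}
L.~Meier, \emph{Additive decompositions for rings of modular forms}, Doc. Math.
27 (2022); arXiv:1710.03461.

\bibitem[MO20]{MO20}
L.~Meier and V.~Ozornova, \emph{Rings of modular forms and a splitting of
$TMF_0(7)$}, Selecta Math. (N.S.) 26 (2020); arXiv:1812.04425.

\bibitem[MM65]{MM65}
J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math.
(2) 81 (1965), 211--264.

\bibitem[Sil09]{Sil09}
J.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in
Math. 106, Springer, 2009.

\end{thebibliography}
\end{document}
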